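\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\swap}{swap}
\DeclareMathOperator{\emd}{emd}
\DeclareMathOperator{\est}{est}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\algname}[1]{\textnormal{\textsf{#1}}}
\newcommand{\Summarise}{\algname{Summarise}}
\newcommand{\Sample}{\algname{Sample}}
\newcommand{\Verify}{\algname{Verify}}
\newcommand{\Learn}{\algname{Learn}}
\newcommand{\Main}{\algname{ApproxArea}}

\title[Swap and earth mover's distances of compressed strings]
{Approximate swap and earth mover's distances of compressed strings in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

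\begin{document}

\begin{abstract}
The swap distance of two strings is the least number of exchanges of neighbouring letters
that turns one of them into the other.
Its counterpart for histograms on a line is the earth mover's distance.
We study both for inputs given by straight-line programs,
which may describe exponentially long sequences.
Exact computation is $\#\mathsf P$-hard.
We show that both distances can be approximated within a factor $1\pm\varepsilon$
by a randomised algorithm whose running time is polynomial in $1/\varepsilon$ and in the size of the programs.
The algorithm estimates the area between two monotone lattice paths.
For arbitrary compressed closed curves, in contrast, the area is $\mathsf{NP}$-hard to approximate.
The degree of our polynomial is very large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Comparing compressed strings}
A \emph{straight-line program} (SLP) is a context-free grammar that derives exactly one string.
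The string can be exponentially longer than the grammar,
and an LZ77 parse can be converted into an SLP at a logarithmic loss~\cite{Rytter}.
SLPs are therefore the usual model for computing on compressed data; see~\cite{LohreySurvey} for a survey.
Plandowski~\cite{Plandowski} showed that equality of two such strings can be tested in polynomial time.
The same is true of pattern matching, for which recompression gives a particularly fast algorithm~\cite{Jez}.
Much less is known about measuring \emph{how far apart} two compressed strings are.

\subsubsection{Substitutions, insertions and deletions}
Lifshits~\cite{Lifshits} proved that computing the Hamming distance of two compressed strings is $\#\mathsf P$-complete.
For the Hamming and the edit distance there are algorithms whose running time is polynomial in the distance itself~\cite{CKW}.
Others, including the approximation schemes of Ganesh, Kociumaka, Lincoln and Saha~\cite{GKLS},
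take time polynomial in the uncompressed length.
Both quantities can be exponential in the size of the input.

\subsubsection{Swaps and transport}
Suppose that every letter occurs equally often in $u$ and in $v$.
Their \emph{swap distance} $\swap(u,v)$ is the least number of exchanges of two neighbouring letters
needed to turn $u$ into $v$.
It is one of the classical string correction distances~\cite{Wagner}, and on permutations it is Kendall's tau.
A \emph{histogram} is a sequence of non-negative integers.
For histograms $p,q$ with the same length and the same total,
the \emph{earth mover's distance}~\cite{RTG} is the least cost of turning $p$ into $q$,
when moving one unit to a neighbouring entry costs~$1$. It is given by
\[
\emd(p,q)=\sum_j\Big|\sum_{i\le j}(p_i-q_i)\Big| .
\]

We give a fully polynomial randomised approximation scheme for both distances on SLP-compressed inputs
(Theorem~\ref{thm:main}).
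The alphabet is part of the input and the entries of histograms are written in binary.
We know of no published polynomial-time algorithm that approximates either distance even within a polynomial factor.

Sampling random positions does not suffice, because all of the distance may come from an exponentially small part of the input.
This already happens for the Hamming distance of binary strings,
which becomes a swap distance under the substitution $0\mapsto01$, $1\mapsto10$.
Swaps add a second difficulty.
Two aligned fragments can be identical and still contribute an exponentially large amount,
since letters have to be carried across them.
This amount depends on everything that precedes the fragments.

\subsection{Near-periods}
Plandowski's test keeps a set of assertions, each saying that two overlapping nonterminals agree.
Splitting the nonterminals multiplies the assertions.
Two assertions at nearby offsets yield a period, however,
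and the periodicity lemma then removes all but polynomially many of them.
When agreement is only approximate, we obtain \emph{near-periods}:
shifts under which a fragment changes little.
The greatest common divisor of two near-periods need not be a near-period, so this argument breaks down.

We replace it by a pigeonhole argument on subset sums.
Every set of short integer vectors in the plane has a small subset
of which all its members are combinations with coefficients $-1,0,1$.
This is the standard fact about \emph{dissociated sets}~\cite{TaoVu}.
Hsieh, Lee, Mohanty, Putterman and Zhang~\cite{HLMPZ} use the same kind of counting, together with the triangle inequality,
to sparsify Cayley graphs.
Their algorithm takes time polynomial in the order of the group, which here would be exponential.
Finding the coefficients is a subset sum problem,
so we use these combinations only in the analysis and never compute them.

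\subsection{Outline of the algorithm}
Both distances reduce to the area between the graphs of two prefix-sum functions.
We cut this region into vertical pieces and process the pieces from the longest to the shortest.
Each piece is cut further, so their number has to be reduced at every scale.
We do this by keeping the pieces that appear to be large and a reweighted random subset of the others.
Separate treatment of heavy and light items, and the use of random signed sums,
are familiar from streaming algorithms~\cite{CCF,IW}.
Three ingredients make them work here.
\begin{itemize}
\item The area of a piece is \emph{estimated} by testing whether it overlaps a region that was sampled earlier.
An estimate cannot be much too large, but it can be far too small.
\item The light pieces are also replaced by a few \emph{summaries}, whose shifts are random combinations of their shifts.
If the estimates were right, the summaries have negligible area.
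If a large piece was overlooked, they retain its area.
So the procedure always yields an upper bound, and it yields the right value when no piece is underestimated.
\item Applying the upper bound to the pieces themselves, we either confirm all estimates
or find a piece with a poor estimate that can be sampled accurately.
We store its sample and start again.
As in mistake-bounded learning~\cite{Littlestone}, the point is that this happens only polynomially many times.
\end{itemize}

Section~\ref{sec:prelim} contains the reductions and the lemmas on shifts,
and Section~\ref{sec:main} the algorithm and its analysis.
Section~\ref{sec:limits} shows that the exact problem is hard,
and that the approximation scheme does not extend to arbitrary closed curves unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

\subsubsection*{A note on the running time}
We count bit operations and use unbiased random bits.
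All parameters are generous powers of one number $n$.
This keeps the calculations short, at the price of an exponent in the hundreds.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Distances as areas}
The rules of an SLP have the form $X\to YZ$ or $X\to a$, and its size is the number of rules.
All intervals consist of integers.
For a binary string $u$, let $F_u(t)$ be the number of ones among its first $t$ letters.
For binary strings $u,v$ of length $N$, define
\[
\area(u,v)=\sum_{t=1}^N|F_u(t)-F_v(t)| .
\]
Over a general ordered alphabet, let $u_{ab}$ be obtained from $u$ by writing $0$ for $a$, writing $1$ for $b$
and erasing the other letters.
For a histogram $p$, let $\hat p=1^{p_1}0\,1^{p_2}0\cdots$.
SLPs for these strings are computable in polynomial time from SLPs for $u$ and~$p$.

\begin{lemma}
\label{lem:reduction}
We have $\swap(u,v)=\sum_{a<b}\area(u_{ab},v_{ab})$ and $\emd(p,q)=\area(\hat p,\hat q)$.
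\end{lemma}
\begin{proof}
Consider two binary strings with the same length and the same number of ones.
Their area counts the pairs $(t,i)$ such that exactly one of the strings has its $i$-th one among the first $t$ letters.
Hence it is the sum over $i$ of the distance between the positions of the two $i$-th ones.
By symmetry, the same holds with zeros in place of ones.
The $j$-th zero of $\hat p$ is at position $j+p_1+\dots+p_j$, which gives the second formula.

Exchanging neighbouring letters $a<b$ in $u$ affects only $u_{ab}$, and changes one of its prefix sums by one.
So $\swap(u,v)$ is at least the sum of the areas.
For the converse, match the $i$-th occurrence of each letter in $u$ with its $i$-th occurrence in $v$.
Bubble sort realises this permutation with one exchange per inversion.
Equal letters form no inversions.
The number of $a$'s that form an inversion with the $i$-th $b$
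is the distance between the $i$-th ones of $u_{ab}$ and $v_{ab}$.
\end{proof}

From now on $u,v$ are binary strings of length $N$ and we approximate $\area(u,v)$.
Let $w=uv$, $W=2N$ and $F=F_w$.
Fix the least power of two $n$ that exceeds $1/\varepsilon$, the size of an SLP for $w$, and a sufficiently large absolute constant.
Then $W\le2^n$, and $F(t)$ is computable in time polynomial in $n$. Put
\[
k=n^{64},\qquad K=n^{200}.
\]
We use the following form of Bernstein's inequality~\cite{BLM}.
If $X$ is a sum of independent variables with values in $[0,b]$, and $E$ is its expectation,
then with probability at least $1-2e^{-n^3}$
\begin{equation}
\label{eq:bernstein}
|X-E|\le\sqrt{2bEn^3}+bn^3\le E/n^6+n^9b .
\end{equation}

\subsection{Tasks}
A \emph{cell} is a pair $y=(t,z)\in[0,W]\times\Z$.
Its \emph{colour} $c(y)$ is $1$ if $z\le F(t)$ and $0$ otherwise.
The first coordinate of a vector $y$ is written $\bar y$; for a cell we call it the \emph{column}.
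A \emph{shift} is a vector $d\in\Z^2$.
It is \emph{bounded} if both its coordinates have absolute value at most $2^{n^2}$.

A \emph{task} is a pair $(I,d)$ of an interval and a shift such that $I$ and $I+\bar d$ lie in $[0,W]$.
Its \emph{region} is
\[
M_d(I)=\{\,y:\bar y\in I,\ c(y)\ne c(y+d)\,\},
\]
and its \emph{area} is $|M_d(I)|$.
We write $M_d$ when the interval is clear.
For $d=(\bar d,z)$, the part of the region in column $t$ is a segment of $|F(t)-F(t+\bar d)+z|$ cells,
whose ends are computable in polynomial time.
Thus $\area(u,v)$ is the area of the \emph{initial task} $([1,N],(N,F(N)))$.
A task with a bounded shift has area at most $2^{2n^2}$.

\subsubsection*{Samples}
A \emph{sample} $\mu$ for a task $(I,d)$ is a list of columns $t\in I$ with positive weights $\omega_t$.
For $Z\subseteq\Z^2$ let
\[
\mu(Z)=\sum_t\omega_t\,|M_d(\{t\})\cap Z|,\qquad |\mu|=\mu(\Z^2).
\]
The \emph{test sets} are $\Z^2$ and the sets $M_{d'}(J)+\sigma$,
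where $(J,d')$ is a task with a bounded shift and $\sigma$ is a difference of two bounded shifts.
There are at most $2^{5n^2}$ of them.
Evaluating $\mu$ on a test set takes one intersection of two segments for each listed column.
The sample is \emph{accurate} if every test set $Z$ satisfies
\[
\big|\,\mu(Z)-|M_d(I)\cap Z|\,\big|\le|M_d(I)|/n^4 .
\]
In this case $|\mu|$ and $|M_d(I)|$ are, in particular, within a factor $2$ of each other.

\subsection{Pieces}
For $Q=[a,a+\ell)$, write $9Q=[a-4\ell,a+5\ell)$.
The interval $Q$ is \emph{dyadic} if $\ell$ is a power of two that divides $a$.
We use the Whitney decomposition of an interval.

\begin{lemma}
\label{lem:split}
Every interval $I\subseteq[0,W]$ can be partitioned, in polynomial time, into dyadic intervals, at most $20$ of each length,
such that $9Q\subseteq I$ for every part $Q$ of length greater than~$1$.
\end{lemma}
\begin{proof}
Take the maximal dyadic intervals $Q$ with $9Q\subseteq I$, and make the remaining points singletons.
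Let $Q$ be a part of length $\ell$, and let $Q'$ be the dyadic interval of length $2\ell$ that contains it.
Then $9Q'\not\subseteq I$, so $Q$ lies among the first $10\ell$ or the last $10\ell$ points of $I$.
\end{proof}

To \emph{split} a task $(I,d)$ is to replace it by the tasks $(Q,d)$ for the parts $Q$ of this partition.
These are called \emph{pieces}, and the length of a piece is $|Q|$.
A piece is \emph{long} if its length is at least $n^{65}$, and \emph{short} otherwise.
For a long piece $p=(Q,d)$, the pair $(9Q,d)$ is a task. We denote its area by $H(p)$.

\subsubsection{Normal form}
Every piece can be moved close to one of few positions.
This is the string attractor property of grammars~\cite{KP}.

\begin{lemma}
\label{lem:marked}
There is a set of at most $n$ \emph{marked} columns with the following property.
Given an interval $Q\subseteq[0,W]$ with $|Q|\ge2$, we can compute in polynomial time a vector $e$,
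with coordinates at most $W$ in absolute value, such that $Q+\bar e$ lies in $[0,W]$ and contains a marked column,
and $c(y+e)=c(y)$ whenever $\bar y\in Q$.
\end{lemma}
\begin{proof}
Fix one occurrence of each nonterminal $X$ in the derivation tree of $w$.
For a rule $X\to YZ$, mark the last position derived from $Y$ in this occurrence.
For a rule $X\to a$, mark the position of~$a$.
Let $Q=[s,t]$, and find the lowest node of the tree that covers the positions $s+1,\dots,t$.
Let $\bar e$ be the displacement from this node to the fixed occurrence of its nonterminal.
The displaced positions carry the same letters and include a marked one.
Take $F(s+\bar e)-F(s)$ as the second coordinate of~$e$.
\end{proof}

For a long piece $(Q,d)$, let $e$ and $e'$ be the vectors given by Lemma~\ref{lem:marked} for $9Q$ and for $9Q+\bar d$.
The \emph{normal form} of the piece is $(Q+\bar e,\ d+e'-e)$.
Translation by $e$ maps $M_d(9Q)$ onto $M_{d+e'-e}(9Q+\bar e)$.
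So passing to the normal form changes neither the area nor~$H$.

\subsubsection{Buckets}
Let a long piece have the normal form $([a,a+\ell),d)$, and put $\eta=\ell/n^{65}$.
Its \emph{bucket} is the triple $(\ell,\lfloor a/\eta\rfloor,\lfloor(a+\bar d)/\eta\rfloor)$.
Both $a$ and $a+\bar d$ are within distance $5\ell$ of a marked column.
Hence there are at most $(11n^{66})^2\le n^{133}$ buckets for each length.
Within one bucket, the first coordinates of the shifts of the normal forms differ by less than~$2\eta$.

With $A=\eta\lfloor a/\eta\rfloor$, we associate with the bucket the intervals
\[
S=[A-\ell/2,\ A+3\ell/2),\qquad
J_r=[A-\ell-r\ell/n^4,\ A+2\ell+r\ell/n^4)\quad\text{for }0\le r\le n^3,
\]
and write $J=J_{n^3}$.
Every normal form $(I,d)$ in the bucket satisfies
\begin{equation}
\label{eq:nested}
I\subseteq S\subseteq J_0\subseteq J_1\subseteq\dots\subseteq J\subseteq9I .
\end{equation}

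\subsection{Sums of shifts}
A sequence of vectors is \emph{dissociated} if all its subset sums are distinct.
Suppose that a dissociated sequence ceases to be dissociated when $s$ is appended.
Comparing two equal subset sums shows that $s$ is a combination of the sequence with coefficients in $\{-1,0,1\}$.

\begin{lemma}
\label{lem:dissociated}
A dissociated sequence of differences of bounded shifts has fewer than $3n^2$ terms.
\end{lemma}
\begin{proof}
The subset sums of $3n^2$ such vectors take at most $(3n^2\cdot2^{n^2+2}+1)^2<2^{3n^2}$ values.
\end{proof}

The difference of two shifts $\alpha,\beta$ with small regions is a near-period, because
\begin{equation}
\label{eq:step}
y\notin M_\alpha\ \text{ and }\ y+\alpha-\beta\notin M_\beta
\quad\Longrightarrow\quad c(y)=c(y+\alpha)=c(y+\alpha-\beta).
\end{equation}

\subsubsection{Overlaps}
If a shift is a combination of other shifts, then by~\eqref{eq:step} its region is covered by translates of their regions.
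These translates depend on the combination, which we cannot compute.
The next lemma shows that a noticeable overlap occurs already for one of polynomially many translates that we can list.

\begin{lemma}
\label{lem:overlap}
Let $\Delta=\{d_0,\dots,d_{j-1},d\}$ consist of shifts whose first coordinates differ by less than $2\eta$, and suppose that
\[
d-d_0=\sum_{i=1}^{j-1}\xi_i(d_i-d_0),\qquad \xi_i\in\{-1,0,1\}.
\]
Let $I^+$ be an interval that contains $I$ and $2\eta j$ further points on each side,
and let $(I^+,\alpha)$ be a task for every $\alpha\in\Delta$.
Then there are $i<j$ and $\sigma\in\Delta-\Delta$ such that
\[
\big|M_{d_i}(I^+)\cap(M_d(I^+)+\sigma)\big|\ge|M_d(I)|/(4j).
\]
\end{lemma}
\begin{proof}
Write $d-d_0=s_1+\dots+s_h$, where $h<j$ and each term is a difference of two of $d_0,\dots,d_{j-1}$.
Say that a term $s=\alpha-\beta$ is \emph{blocked} at a cell $y$ if one of the following holds:
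\[
y\in M_\alpha,\qquad y+(\alpha-\beta)\in M_\beta,\qquad
y+(d-\beta)\in M_\beta,\qquad y+(d-\beta)\in M_\alpha .
\]
Suppose that $s$ is not blocked at $y$. Then $c(y+s)=c(y)$ by~\eqref{eq:step}, and also
\[
c(y+d)=c(y+d-\beta)=c(y+d-\beta+\alpha)=c(y+s+d).
\]
So if $y\in M_d$, then $y+s\in M_d$ and $y+s$ has the colour of~$y$.

Start at $y_0\in M_d(I)$ and put $y_g=y_{g-1}+s_g$.
All cells tested for membership in a region have their columns in~$I^+$.
Either there is a first $g$ such that $s_g$ is blocked at $y_{g-1}$, and then $y_{g-1}\in M_d$;
or we reach $y_h\in M_d$ with $c(y_h)=c(y_0)$.
In the second case $y_h+d_0=y_0+d$ has the opposite colour, so $y_h\in M_{d_0}$.

Thus each $y_0$ has one of at most $4h+1\le4j$ outcomes.
Each outcome states, for some fixed $g$, $i<j$ and $\sigma\in\Delta-\Delta$, that $y_g\in M_d$ and $y_g+\sigma\in M_{d_i}$.
Take the most frequent outcome.
The map $y_0\mapsto y_g+\sigma$ is injective,
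and it sends the cells with this outcome into $M_{d_i}(I^+)\cap(M_d(I^+)+\sigma)$.
\end{proof}

\subsubsection{Summaries}
The following procedure replaces up to $k$ pieces from one bucket by $n+1$ tasks, called their \emph{summaries}.

\begin{algorithm}[H]
\caption{$\Summarise(p_1,\dots,p_h)$ for $h\le k$ long pieces from one bucket}
\begin{algorithmic}[1]
\State let $(I_i,d_i)$ be the normal form of $p_i$
\State output $(S,d_1)$
\For{$n$ independent rounds}
  \State draw $\xi_2,\dots,\xi_h$ independently, each as the difference of two random bits
  \State output $\big(S,\ d_1+\sum_{i\ge2}\xi_i(d_i-d_1)\big)$
\EndFor
\end{algorithmic}
\end{algorithm}

The first coordinate of each output shift is within $2k\eta\le\ell/4$ of $\bar d_1$.
Since $(9I_1,d_1)$ is a task, so is each output.

\begin{lemma}
\label{lem:summary}
Suppose that $d_1,\dots,d_h$ are bounded.
\begin{enumerate}[\upshape(a)]
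\item For each fixed $i$, with probability at least $1-(3/4)^n$,
the total area of the summaries is at least half of the area of~$p_i$.
\item With probability at least $1-2^{-n}$, every summary has area at most $n^4\sqrt k\cdot\max_i|M_{d_i}(J_0)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $i=1$ the summary $(S,d_1)$ suffices.
Let $i\ge2$ and $s=d_i-d_1$.
Consider one round and fix all coefficients except $\xi_i$.
Let $d^*$ be the shift obtained for $\xi_i=0$, so that $\xi_i=1$ gives $d^*+s$.
Take $y\in M_{d_i}(I_i)\setminus M_{d_1}(S)$.
Then $c(y+d_1)\ne c(y+d_i)$.
The cell $y'=y+d_1-d^*$ has its column in $S$, and $y'+d^*=y+d_1$ and $y'+d^*+s=y+d_i$.
So $y'$ lies in $M_{d^*}(S)$ or in $M_{d^*+s}(S)$. Therefore
\[
|M_{d_i}(I_i)|\le|M_{d_1}(S)|+|M_{d^*}(S)|+|M_{d^*+s}(S)| .
\]
The round outputs the larger of the last two tasks with probability at least $1/4$.
This task and $(S,d_1)$ together have the required area.

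(b) Let $m=\max_i|M_{d_i}(J_0)|$. The claim is clear for $(S,d_1)$.
Choose a maximal dissociated subsequence $b_1,\dots,b_q$ of the differences $d_i-d_1$.
By Lemma~\ref{lem:dissociated} we have $q<3n^2$, and by maximality
$d_i-d_1=\sum_g\gamma_{ig}b_g$ with $\gamma_{ig}\in\{-1,0,1\}$.
In one round the output shift is $d_1+T$, where
\[
T=\sum_g\Big(\sum_i\xi_i\gamma_{ig}\Big)b_g .
\]
By Hoeffding's inequality, an inner sum exceeds $n\sqrt k$ in absolute value with probability at most $2e^{-n^2/2}$.
So with probability at least $1-2^{-n}$ this happens for no $g$ and in no round.

Then $T$ is a sum of at most $3n^3\sqrt k$ terms $\pm b_g$.
Go from a cell $y$ with $\bar y\in S$ to $y+T$ by adding these terms one at a time, and finally add $d_1$.
Until the last step the column stays in $J_0$, as $3n^3\sqrt k\cdot2\eta\le\ell/2$.
By~\eqref{eq:step}, each term changes the colour for at most $2m$ starting cells, and the last step does so for at most~$m$.
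Hence $|M_{d_1+T}(S)|\le(6n^3\sqrt k+1)m\le n^4\sqrt k\,m$.
\end{proof}

The gain in part (b) is the square root.
A group of $k$ pieces may have total area $km$, while its summaries have area only $\sqrt k\,m$ times a small power of~$n$.

\section{Main algorithm}
\label{sec:main}

The algorithm keeps a table of \emph{records}, from which it estimates the areas of long pieces.
It has three subroutines.
The first, \Sample, processes a task using the current estimates; one execution of it is called a \emph{run}.
The second, \Verify, checks the estimates used in a run.
The third, \Learn, turns a failed check into a new record.

\begin{algorithm}[H]
\caption{\Main}
\begin{algorithmic}[1]
\State start with an empty table
\For{at most $n^{142}+1$ iterations}
  \State $\rho\gets\Sample(\text{initial task})$
  \If{$\Verify(\rho)$ accepts} \Return $|\mu|$, where $\mu$ is the sample produced by $\rho$
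  \Else{} call \Learn{} on the pair returned by \Verify
  \EndIf
\EndFor
\State abort
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
\Main{} runs in time polynomial in $n$ and, with probability $1-2^{-\Omega(n)}$,
returns a number between $(1-\varepsilon)\area(u,v)$ and $(1+\varepsilon)\area(u,v)$.
Consequently, the swap distance of SLP-compressed strings and the earth mover's distance of SLP-compressed histograms
have fully polynomial randomised approximation schemes.
\end{theorem}

We describe the estimates and the subroutines in turn, and prove the theorem at the end of the section.

\subsection{Estimates}
A record consists of a bucket, a bounded shift $d'$, an index $r<n^3$
and a sample $\mu$ for the task $(J_{r+1},d')$, where $J_{r+1}$ is the interval of that bucket.
The record is accurate if its sample is.

Let $p$ be a long piece with normal form $(I,d)$.
Let $\Delta$ consist of $d$ and the shifts of all records in the bucket of~$p$.
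A record in this bucket, with sample $\mu$, \emph{matches} $p$ if
\[
\mu\big(M_d(J)+\sigma\big)\ge|\mu|/n^3\qquad\text{for some }\sigma\in\Delta-\Delta .
\]
Define $\est(p)$ as the largest value of $n|\mu|$ over the matching records, and as $0$ if there are none.
It is computable in time polynomial in $n$ and the size of the table.
We call $p$ \emph{underestimated} if $\est(p)<|M_d(J_0)|$.

\begin{lemma}
\label{lem:sound}
If all records are accurate and $d$ is bounded, then $\est(p)\le2n^4H(p)$.
\end{lemma}
\begin{proof}
Let a record with sample $\mu$ match $p$ through $\sigma$.
By~\eqref{eq:nested}, and by accuracy for the test set $M_d(J)+\sigma$,
\[
H(p)\ge|M_d(J)|\ge|\mu|/n^3-2|\mu|/n^4\ge|\mu|/(2n^3). \qedhere
\]
\end{proof}

\subsection{Sampling}
A run maintains a list of weighted pieces.
When a task is split, its pieces inherit its weight.
A piece is \emph{original} if it does not descend from a summary created in this run.
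Original pieces have the shift of the input task and lie in its interval:
normal forms are used only to compute buckets, estimates and summaries.

\begin{algorithm}[H]
\caption{$\Sample(I,d)$}
\begin{algorithmic}[1]
\State split $(I,d)$ and put its pieces on the list, with weight $1$
\For{$\ell=2^{n-1},2^{n-2},\dots,n^{65}$}
  \State remove all pieces of length $\ell$ from the list
  \State call \emph{heavy} the $K$ of them with the largest value of $\text{weight}\cdot\est$ (all, if there are fewer),
     and call the others \emph{light}
  \State select each light piece independently with probability $1/n^2$; abort if more than $K$ are selected
  \State partition the light pieces according to their bucket and weight
  \State divide each part into groups of size $k$ and at most one smaller group
  \State apply \Summarise{} to every group
  \State split the following tasks and put their pieces on the list:
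  \Statex \hspace{4em} the heavy pieces, with their weights;
  \Statex \hspace{4em} the selected pieces, with $n^2$ times their weights;
  \Statex \hspace{4em} the summaries, with $n^{12}$ times the weight of the pieces in their group
\EndFor
\State $U\gets$ the total weighted area of the pieces on the list \Comment{All of them are short}
\State $\mu\gets$ the columns of the original pieces on the list, each with the weight of its piece
\State \Return the \emph{value} $U$, the sample $\mu$, and all long pieces that were on the list at some time
\end{algorithmic}
\end{algorithm}

An iteration of the loop is called a \emph{stage}. There are at most $n$ stages.
The tasks split in stage $\ell$ have length at most $2\ell$,
so by Lemma~\ref{lem:split} their pieces are shorter than~$\ell$.

\begin{lemma}
\label{lem:size}
In each stage at most $61nK$ pieces are removed, at most $62nK/k$ groups are formed, and at most $3K$ tasks are split.
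\end{lemma}
\begin{proof}
We use induction on the stages.
At most $3nK+1$ tasks have been split earlier, and each gave at most $20$ pieces of length~$\ell$.
This proves the first bound.
Every weight is $n^{2i}$ for some $0\le i\le6n$,
so the partition of the light pieces has at most $(6n+1)n^{133}\le K/k$ parts.
Hence there are at most $61nK/k+K/k$ groups.
They produce at most $62n(n+1)K/k\le K$ summaries,
and there are at most $K$ heavy and at most $K$ selected pieces.
\end{proof}

We shall call \Sample{} only on the initial task, and on tasks $(J_r,d)$
taken from the bucket and the normal form of a long piece met in an earlier run.
If that piece has length $\ell$, then $|J_r|<9\ell$, so all pieces in the new run are shorter than~$\ell$.

\begin{lemma}
\label{lem:bounded}
All shifts that occur in the algorithm are bounded.
\end{lemma}
\begin{proof}
Every shift descends from the initial one, whose coordinates are at most $W$.
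Along the way it changes only when a piece is put in normal form and then possibly summarised.
This happens at strictly decreasing lengths, so at most $n$ times.
If all coordinates involved are at most $B\ge W$ in absolute value,
they are at most $3B$ in the normal forms and at most $3(2k+1)B\le9kB$ in the summaries.
Finally, $(9k)^nW\le(18k)^n\le2^{n^2}$.
\end{proof}

By the last two lemmas, a run takes time polynomial in $n$ and the size of the table,
and its output has size polynomial in $n$ alone.
Consider a run on a task of area $m$.
We call it \emph{successful} if it does not abort and both of the following hold.
\begin{enumerate}[(S1)]
\item $U\ge m/2$.
\item If none of its long pieces is underestimated, then $U\le2m$ and $\mu$ is accurate.
\end{enumerate}

\begin{lemma}
\label{lem:run}
If all records are accurate, then a run is successful with probability $1-2^{-\Omega(n)}$.
\end{lemma}
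\begin{proof}
Between stages, let $\Phi$ be the total weighted area of the pieces on the list.
For a test set $Z$, let $\Phi_Z$ be the weighted number of cells of $Z$ in the regions of the original pieces on the list.
Initially $\Phi=m$ and $\Phi_Z=|M_d(I)\cap Z|$, and at the end $\Phi=U$ and $\Phi_Z=\mu(Z)$.
Splitting changes neither quantity, so we only have to follow what happens to the light pieces.

Fix a stage in which there are light pieces, and everything that precedes it.
Let $E\le\Phi$ be their total weighted area, and let $x$ be the largest weighted area of one of them.
Each of the following events has probability $1-2^{-\Omega(n)}$.
\begin{enumerate}[(i)]
\item The stage does not abort.
Indeed, the expected number of selected pieces is at most $61K/n$, and we can apply~\eqref{eq:bernstein} with $b=1$.
\item Replacing the light pieces by the reweighted selected ones changes $\Phi$, and every $\Phi_Z$, by at most $E/n^6+n^{11}x$.
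This is~\eqref{eq:bernstein} with $b=n^2x$, and a union bound over the at most $2^{5n^2}$ test sets.
\item The summaries have total weighted area at least $n^{12}x/2$.
This is Lemma~\ref{lem:summary}(a), applied to a piece that attains~$x$.
\item The conclusion of Lemma~\ref{lem:summary}(b) holds for all of the polynomially many groups.
\end{enumerate}
Assume that these events occur in all stages. The rest of the proof is deterministic.

By (ii) and (iii), a stage decreases $\Phi$ by at most $\Phi/n^6$.
Thus $U\ge(1-n^{-6})^nm\ge m/2$, which is~(S1).

For (S2), suppose that no long piece is underestimated.
We show by induction that each stage changes $\Phi$, and every $\Phi_Z$, by at most $3m/n^6$.
Consider stage $\ell$. By the induction hypothesis, $\Phi$ has not yet exceeded $2m$.
Every piece $(Q,\cdot)$ of length $\ell$ comes from a task that was split at the start or in an earlier stage.
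The interval of that task contains $9Q$, and each of its columns lies in $9Q$ for at most nine of its pieces of length $\ell$.
The tasks split on any one of these at most $n$ occasions have total weighted area at most $2m$.
So, summing over the pieces $p$ of length $\ell$ with their weights $\omega(p)$, Lemma~\ref{lem:sound} gives
\[
\sum_p\omega(p)\est(p)\le2n^4\sum_p\omega(p)H(p)\le2n^4\cdot9\cdot n\cdot2m\le n^6m .
\]
Hence every light piece satisfies $\omega(p)\est(p)\le\theta$, where $\theta=n^6m/K$.
If $d'$ is the shift of its normal form, then $\omega(p)|M_{d'}(J_0)|\le\theta$, because $p$ is not underestimated.
In particular $x\le\theta$, by~\eqref{eq:nested}.

The change in (ii) is therefore at most $2m/n^6+n^{17}m/K$.
By (iv) and Lemma~\ref{lem:size}, the summaries have total weighted area at most
\[
\frac{62nK}{k}\cdot(n+1)\cdot n^{12}\cdot n^4\sqrt k\cdot\theta
\;\le\;\frac{n^{25}m}{\sqrt k}\;=\;\frac m{n^7},
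\]
and they contribute nothing to $\Phi_Z$.
These bounds add up to at most $3m/n^6$, which completes the induction.
The total change over all stages is at most $3m/n^5\le m/n^4$, and (S2) follows.
\end{proof}

\subsection{Improving the estimates}
Property (S1) does not depend on whether any piece is underestimated.
We can therefore use it to check the estimates.

\begin{algorithm}[H]
\caption{$\Verify(\rho)$ for a run $\rho$}
\begin{algorithmic}[1]
\For{each long piece $p$ of $\rho$, with normal form $(I,d)$}
  \State $\rho_0\gets\Sample(J_0,d)$ \Comment{$J_0$ belongs to the bucket of $p$}
  \If{the value of $\rho_0$ exceeds $\est(p)/2$} \Return $(p,\rho_0)$
  \EndIf
\EndFor
\State accept
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:verify}
Let $\rho$ be a successful run on a task of area $m$.
If $\Verify(\rho)$ accepts and all runs made by it are successful,
then the value of $\rho$ is at most $2m$ and its sample is accurate.
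\end{lemma}
\begin{proof}
Let $p$ be a long piece of $\rho$ and let $U$ be the value of the run made for it.
By (S1) we have $|M_d(J_0)|\le2U\le\est(p)$.
So no long piece of $\rho$ is underestimated, and (S2) applies.
\end{proof}

When the check fails, we try to sample the offending piece.
This may fail in turn, but only because of a shorter piece, and then we pass to that one.

\begin{algorithm}[H]
\caption{$\Learn(p,\rho_0)$ for a pair returned by \Verify}
\begin{algorithmic}[1]
\State let $(I,d)$ be the normal form of $p$
\For{$r=1,\dots,n^3$} $\rho_r\gets\Sample(J_r,d)$
\EndFor
\For{$r=0,\dots,n^3$}
  \If{$\Verify(\rho_r)$ returns a pair} call \Learn{} on this pair and \Return
  \EndIf
\EndFor
\State let $\mu_r$ be the sample produced by $\rho_r$
\State find $r<n^3$ with $|\mu_{r+1}|\le2|\mu_r|$; abort if there is none \label{line:radius}
\State add to the table the record with the bucket of $p$, shift $d$, index $r$ and sample $\mu_{r+1}$
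\end{algorithmic}
\end{algorithm}

Line~\ref{line:radius} ensures that the stored region is not concentrated near the ends of its interval,
where Lemma~\ref{lem:overlap} gives no information.

\begin{lemma}
\label{lem:learn}
Suppose that all runs are successful.
Then a call of \Learn{} from \Main{} makes at most $n$ nested calls and adds exactly one record.
This record is accurate.
Moreover, if $\mu$ is its sample and $p$ is the piece for which it was made,
then $\frac12\le|\mu|\le2^{2n^2+1}$, and $\est(p)<8|\mu|$ just before the record is added.
\end{lemma}
\begin{proof}
The length of the piece decreases with each nested call, and the table stays unchanged until the last of them.
In the last call all of $\rho_0,\dots,\rho_{n^3}$ are accepted,
so all $\mu_r$ are accurate by Lemma~\ref{lem:verify}.
By the same lemma, the value $U$ of $\rho_0$ satisfies
\[
0\le\est(p)<2U\le4|M_d(J_0)| .
\]
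In particular $M_d(J_0)$ is non-empty, and so $\frac12\le|\mu_r|\le2^{2n^2+1}$ for every~$r$.
These numbers cannot double $n^3$ times in a row, so line~\ref{line:radius} finds an index~$r$.
For this index, $\est(p)<4|M_d(J_{r+1})|\le8|\mu_{r+1}|$.
\end{proof}

\begin{lemma}
\label{lem:mistakes}
As long as all runs are successful, the table has at most $n^{142}$ records.
\end{lemma}
\begin{proof}
Define the \emph{type} of a record as its bucket, its index $r$ and the integer $e=\lfloor\log_2|\mu|\rfloor$.
By Lemma~\ref{lem:learn} there are at most $n^{134}\cdot n^3\cdot3n^2$ types.
It suffices to show that each type has at most $3n^2$ records.

Let $d_0,d_1,\dots$ be the shifts of the records of one type, in the order of their creation.
By Lemma~\ref{lem:dissociated} we are done if the sequence $d_1-d_0,d_2-d_0,\dots$ is dissociated.
Otherwise, let $j$ be the least index such that its first $j$ terms are not dissociated.
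Then $j\le3n^2$, and $d_j-d_0$ is a combination of the earlier terms with coefficients in $\{-1,0,1\}$.
Let $p$ be the piece for which the record with shift $d_j$ was made,
and let $\mu_r,\mu_{r+1}$ be the samples compared in line~\ref{line:radius} at that time. Then
\[
|M_{d_j}(J_r)|\ge|\mu_r|/2\ge|\mu_{r+1}|/4\ge2^{e-2}.
\]
Since $2\eta j\le\ell/n^4$, we may apply Lemma~\ref{lem:overlap} with $I=J_r$ and $I^+=J_{r+1}$.
It gives $i<j$ and a difference $\sigma$ of two of $d_0,\dots,d_j$ such that
\[
\big|M_{d_i}(J_{r+1})\cap(M_{d_j}(J)+\sigma)\big|\ge\frac{2^{e-2}}{12n^2}.
\]
Let $\mu$ be the sample of the record with shift $d_i$.
It is accurate and $2^e\le|\mu|<2^{e+1}$, so
\[
\mu\big(M_{d_j}(J)+\sigma\big)\ge\frac{|\mu|}{96n^2}-\frac{2|\mu|}{n^4}\ge\frac{|\mu|}{n^3}.
\]
Thus this earlier record matched $p$, and $\est(p)\ge n2^e$.
But Lemma~\ref{lem:learn} gives $\est(p)<8|\mu_{r+1}|<16\cdot2^e$, a contradiction.
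\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are polynomially many iterations, and each adds at most one record, of polynomial size.
An iteration makes at most $n+1$ calls of \Learn, each of which verifies at most $n^3+1$ runs.
By Lemma~\ref{lem:size}, a verification makes at most $61n^2K$ runs.
Hence the total number of runs and the running time are polynomial in $n$, whatever the random choices are.

If all earlier runs were successful, then all records are accurate by Lemma~\ref{lem:learn}.
The next run is then successful with conditional probability $1-2^{-\Omega(n)}$, by Lemma~\ref{lem:run}.
So all runs are successful with probability $1-2^{-\Omega(n)}$.
In this case every iteration that does not return adds a record.
By Lemma~\ref{lem:mistakes} some iteration returns, and by Lemma~\ref{lem:verify} its sample is accurate.
The relative error is thus at most $n^{-4}\le\varepsilon$.

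By Lemma~\ref{lem:reduction}, the earth mover's distance is one area,
and the swap distance is a sum of one area for each pair of letters.
Choose $n$ larger than the size of the whole input.
Then all these areas are approximated correctly with probability $1-2^{-\Omega(n)}$.
\end{proof}

\section{Limits of the result}
\label{sec:limits}

\subsection{Exact computation}
The strings that Lifshits~\cite{Lifshits} used for the Hamming distance also show that our problem is hard to solve exactly.

\begin{theorem}
Computing the swap distance of two SLP-compressed binary strings is $\#\mathsf P$-hard under Turing reductions.
\end{theorem}
\begin{proof}
We count the solutions of a subset sum instance with positive weights $a=(a_1,\dots,a_m)$, total weight $s$ and target $0<t<s$.
Lohrey~\cite{Lohrey} showed that an SLP for
\[
u=\prod_{x\in\{0,1\}^m}0^{\,x\cdot a}\,1\,0^{\,s-x\cdot a},
\]
with the factors in lexicographic order, can be constructed in polynomial time.
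The same is clear for $v_t=(0^t10^{s-t})^{2^m}$.
By the proof of Lemma~\ref{lem:reduction}, $\swap(u,v_t)=\sum_x|x\cdot a-t|$.
Hence $\swap(u,v_{t-1})+\swap(u,v_{t+1})-2\swap(u,v_t)$ is twice the number of solutions.
\end{proof}

\subsection{Arbitrary curves}
A string over the four unit steps $\mathsf R,\mathsf L,\mathsf U,\mathsf D$ describes a lattice curve that starts at the origin.
The \emph{area} of a closed curve is the sum of the absolute values of its winding numbers around the unit squares.
Read $0$ as $\mathsf R$ and $1$ as $\mathsf U$.
Then the swap distance of binary strings $u,v$ is the area of the curve that follows $u$ and returns along~$v$.
Theorem~\ref{thm:main} thus covers the closed curves made of two monotone paths.
Some restriction of this kind is needed.
The proof uses the maximum modulus of a sparse polynomial, whose hardness goes back to Plaisted~\cite{Plaisted}.

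\begin{theorem}
For every fixed $\delta>0$, it is $\mathsf{NP}$-hard to approximate within a factor $2^{s^{1-\delta}}$
the area of a closed curve given by an SLP of size~$s$.
\end{theorem}
\begin{proof}
We reduce from one-in-three satisfiability without negations~\cite{GJ}.
Consider an instance with $m$ clauses and $q\le3m$ variables.
Let $X_i=z_i+z_i^{-1}$ and $C=64m+4q$, and define
\[
g=\sum_{\text{clauses }\{a,b,c\}}(X_a+X_b+X_c+2)^2+\sum_{i=1}^q(4-X_i^2),\qquad f=C-g .
\]
When all $z_i$ lie on the unit circle, each $X_i$ is a real number between $-2$ and $2$, and $0\le g\le C$.
A solution of the instance gives $g=0$, with $X_i=2$ for true and $X_i=-2$ for false.
Conversely, suppose that $g<1$. Then each $X_i$ is within $1/3$ of $2$ or of $-2$.
After rounding, each $X_a+X_b+X_c+2$ is a multiple of $4$ of absolute value less than $2$, so we obtain a solution.
Hence the maximum of $|f|$ is $C$ if there is a solution, and at most $C-1$ otherwise.

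Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients.
The Laurent polynomial $f^h$ has at most $(4h+1)^q$ terms, and each coefficient is at most $\max|f|^h$ in absolute value.
Therefore $\|f^h\|\ge C^h$ if there is a solution, and $\|f^h\|\le(4h+1)^q(C-1)^h$ otherwise.
Substitute $z_i=x^{(4h+1)^{i-1}}$. This keeps the monomials of $f^h$ distinct.

Associate with a closed curve the polynomial in which the coefficient of $x^iy^j$
is the winding number around the square with lower left corner $(i,j)$.
The curve $\gamma_0=\mathsf{RULD}$ has the polynomial~$1$.
Concatenation of closed curves adds their polynomials, and reversal changes the sign.
Passing from $\gamma$ to $\mathsf R^a\gamma\,\mathsf R^{-a}$, where $\mathsf R^{-1}=\mathsf L$, multiplies the polynomial by $x^a$.
Write $f$ as a sum of $\Oh(m)$ terms $\pm x^a$.
Let $\gamma_{j+1}$ be the concatenation, over these terms, of the curves $\mathsf R^a\gamma_j^{\pm1}\mathsf R^{-a}$.
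Then $\gamma_h$ has the polynomial $f^h$, and so its area is $\|f^h\|$.
It has an SLP of size $s=\Oh(mh+m^2\log h)$.

The logarithm of the ratio between our two bounds is at least $h/C-q\ln(4h+1)$.
For $h=m^{\lceil3/\delta\rceil+3}$ this is $\Omega(h/m)$, which exceeds $2s^{1-\delta}$ when $m$ is large.
\end{proof}

\subsection*{Open problems}
Can the algorithm be derandomised?
Can its running time be brought down to nearly linear in the size of the grammar,
up to factors polynomial in $\log N$ and $1/\varepsilon$?
Is there an approximation scheme when moving a unit over a distance $t$ costs $t^2$?
Squaring cancels the gain of Lemma~\ref{lem:summary}(b), so this case seems to need another idea.

\end{document}
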